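\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\V}{\mathbf{V}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Set}{\mathrm{Set}}
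\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\sMod}{\mathrm{sMod}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\Prpd}{\mathrm{Prpd}}
\newcommand{\bPrpd}{\mathbf{Prpd}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\edge}{\mathfrak{e}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\title{On closed operations and rectification of infinity properads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the rectification of an enriched infinity properad is governed by its closed operations, those with neither inputs nor outputs.
Over bases including simplicial sets, simplicial modules and simplicial presheaves, strict properads and infinity properads have the same homotopy theory once the object of closed operations satisfies a locality condition.
For spaces the condition is optimal: all infinity properads with space of closed operations $X$ come from simplicial properads if and only if $X$ is $BC_p$-null for every prime $p$.
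This includes every finite-dimensional $X$.

We also show that the bordism properads have no strict models, and that rectification in chain complexes holds only over $\mathbb Q$-algebras.
Finally, there is no equivalence at all between the infinity categories of simplicial properads and of infinity properads.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A properad, in the sense of Vallette \cite{Val} and Duncan \cite{Dun}, has a set of colors and operations
\[ f\colon a_1,\dots,a_m\to b_1,\dots,b_n \]
which can be composed along any connected directed graph without directed cycles.
The case $m=n=0$ is allowed.
We call such operations \emph{closed}, and write $P_o$ for the object of closed operations of $P$.
A closed operation can arise as a composite, but cannot be composed any further.
In the properad of connected bordisms, the closed operations are the closed manifolds.

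Hackney, Robertson and Yau \cite{HRYbook} defined $\infty$-properads, and Chu and Hackney \cite{CH} developed their enriched theory.
If $\V$ is a symmetric monoidal model category with underlying $\infty$-category $\cV$, there is a comparison functor
\[ U\colon \Prpd^{\V}_{\st}\to\Prpd^{\cV}_\infty \]
from strict properads, with the Dwyer--Kan equivalences inverted, to $\infty$-properads.
An $\infty$-properad is \emph{rectifiable} if it lies in the essential image of $U$.

To our knowledge, the strongest results about $U$ are those of \cite{CH}.
It is an equivalence for chain complexes over a $\mathbb Q$-algebra and for symmetric spectra \cite[Theorem 7.2.10, Remark 7.2.11]{CH}.
Over a general base, rectification holds for properads in which every operation has an output \cite[Theorem 7.2.9]{CH}.
For simplicial sets, the version of $U$ with a fixed nonempty set of colors is not an equivalence \cite[Theorem 7.2.5]{CH}.
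These results leave three questions, which we take up here.

\begin{enumerate}[leftmargin=*]
\item \emph{How much rectification survives when operations without outputs are allowed?}
Call $X\in\cV$ \emph{orbit-local} if $\Map(-,X)$ inverts the map $(Y^{\otimes G})_{hG}\to Y^{\otimes G}/G$ for each finite group $G$ and each cofibrant $Y$.
For the bases of Definition~\ref{def suitable}, we prove that $U$ restricts to an equivalence between the full subcategories on which the object of closed operations is orbit-local (Theorem~\ref{thm main}).
Nothing is required of any other operations.

\item \emph{Is this the best possible condition on the closed operations?}
For spaces and for simplicial modules it is.
A space $X$ is orbit-local if and only if it is $BC_p$-null for all primes $p$, and this holds if and only if every $\infty$-properad $Q$ with $Q_o\simeq X$ is rectifiable (Theorem~\ref{thm sharp}).
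Miller's proof of the Sullivan conjecture then shows that $Q$ has an essentially unique strict model whenever $Q_o$ is finite-dimensional (Corollary~\ref{cor Miller}).
In the other direction, the bordism $\infty$-properad $\Bord_d$ is not rectifiable for any $d\geq1$ (Theorem~\ref{thm bord}), and the converse of \cite[Theorem 7.2.10]{CH} holds (Theorem~\ref{thm chain}).

\item \emph{Could a functor other than $U$ identify simplicial properads with $\infty$-properads?}
Quillen equivalences of this kind were anticipated in \cite{HRYsimp} and in \cite[Conjecture 4.14]{HR}, and Chu and Hackney expected the latter conjecture to fail.
We prove that the two $\infty$-categories are not equivalent by any functor (Theorem~\ref{thm noequiv}).
So no zigzag of Quillen equivalences connects simplicial properads to a model category presenting $\infty$-properads.
\end{enumerate}

Our starting point is the observation in \cite{CH} that a closed graph can have an automorphism of order two, which contributes a copy of $BC_2$ to a free $\infty$-properad.
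The idea of treating the closed operations separately is due to Barkan and Steinebrunner \cite{BS}.
They show that an unenriched $\infty$-properad is recovered from its remaining operations, its space of closed operations, and a gluing map.
Comparing strict and coherent algebras through their free algebra monads is the method of Lurie \cite[\S4.1.8, \S4.5.4]{HA} and of Pavlov and Scholbach \cite{PS}; we apply it to monads which agree only after a localization.

\begin{remark}
Theorem~\ref{thm main} asks more of the base $\V$ than \cite[Theorem 7.2.9]{CH} does.
Its hypotheses hold for simplicial sets, for simplicial modules over any commutative ring, and for simplicial presheaves on a site (Example~\ref{ex suitable}).
\end{remark}

\subsection{Notation and conventions}
We use the language of $\infty$-categories from \cite{HTT,HA}.
References to \cite{CH} follow the numbering of the arXiv version.

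The $\infty$-category of spaces is $\cS$, and a \emph{realization} is the colimit of a simplicial object.
We write $C_n$ for the cyclic group of order $n$ and $B$ for the classifying space of a group or category.
A space $X$ is \emph{$K$-null} if the inclusion of constant maps $X\to\Map(K,X)$ is an equivalence.

Throughout, $\V$ is a combinatorial symmetric monoidal model category with cofibrant unit $\one$, and $\gamma\colon\V\to\cV$ is its localization.
The functor $\gamma$ is lax symmetric monoidal, is strong monoidal on cofibrant objects, and is universal among lax symmetric monoidal functors inverting the weak equivalences \cite[Theorem A.7]{NS}.
We usually omit it from the notation.

If both functors in an adjunction preserve weak equivalences, then the adjunction descends to the localizations, together with its unit and counit \cite[Proposition 7.1.14]{Cis}.
We use this without further reference.

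\subsection{Outline}
Section~\ref{sec setup} sets up the functor $U$ and describes it on free properads.
The rectification theorem is proved in Section~\ref{sec rect}, and its optimality in Section~\ref{sec sharp}.
Section~\ref{sec non} contains the remaining negative results.
A lemma on finite groups is deferred to Appendix~\ref{app}.

\subsection{Further directions}
We leave two problems open.
\begin{itemize}[leftmargin=*]
\item \emph{Other bases:} We do not know whether orbit-locality is the optimal condition over every base to which Theorem~\ref{thm main} applies.
\item \emph{Individual properads:} Proposition~\ref{prop criterion} says that $Q$ is rectifiable exactly when a certain map $Q_o\to(RQ)_o$ has a retraction. It would be useful to describe the target geometrically, for instance when $Q=\Bord_2$.
\end{itemize}

\section{Strict properads and \texorpdfstring{$\infty$}{infinity}-properads}\label{sec setup}

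In this section we collect the facts about graphs and about the comparison functor that are used later.

\subsection{Automorphisms of graphs}

\begin{definition}
Let $S$ be a set.
A \emph{profile} is a pair of finite lists of elements of $S$, and $o=(\varnothing;\varnothing)$ is the \emph{closed} profile.
An \emph{$S$-graph} is a connected directed graph, possibly with loose ends and without directed cycles, together with
\begin{itemize}
\item a coloring of its edges by $S$, and
\item total orders on the inputs and on the outputs of the graph and of each vertex.
\end{itemize}
Thus an $S$-graph has a profile, as does each of its vertices.
Isomorphisms are required to preserve the coloring and all of the orders.
\end{definition}

The colors of the operad $\bPrpd_S$ are the profiles.
Its $n$-ary operations are the isomorphism classes of $S$-graphs with vertices numbered $1,\dots,n$, and they compose by graph substitution.
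Its algebras are the $S$-colored properads \cite[\S14.1]{YJ}, \cite[\S7.1]{CH}.
The next lemma is standard; compare \cite[Lemma 4.8]{YJ}.

\begin{lemma}\label{lem rigid}
For an $S$-graph $\Gamma$, the group $\Aut\Gamma$ acts freely on the vertices.
It is trivial unless the profile of $\Gamma$ is $o$.
\end{lemma}
\begin{proof}
An automorphism fixing a vertex fixes the incident edges, since these are ordered.
One fixing an edge fixes its endpoints, since the edge is directed.
By connectedness, an automorphism which fixes any vertex or edge is the identity.
Finally, every automorphism fixes the inputs and outputs of $\Gamma$.
\end{proof}

\begin{example}\label{ex graphs}
We will use two families of closed graphs.
\begin{enumerate}
\item Let $x,y\in S$.
The \emph{crown} $W_n$ has vertices $u_t$ of profile $(\varnothing;x,y)$ and $w_t$ of profile $(x,y;\varnothing)$, for $t\in\mathbb Z/n$.
The first input of $w_t$ is the first output of $u_t$, and the second input of $w_t$ is the second output of $u_{t+1}$.
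Then $\Aut W_n=C_n$.
The graph used in \cite[Theorem 7.2.5]{CH} is $W_2$.
\item Let $G=\{g_1,\dots,g_m\}$ be a finite group.
The graph $\Gamma_G$ has vertices $u_g$ with $m$ outputs and $w_g$ with $m$ inputs, for $g\in G$.
The $i$th output of $u_g$ is the $i$th input of $w_{gg_i}$, and all edges have the same color.
Then $\Aut\Gamma_G=G$.
\end{enumerate}
In both cases the stated group acts transitively on the vertices $u$, so Lemma~\ref{lem rigid} shows that there are no further automorphisms.
\end{example}

\subsection{The comparison functor}\label{subsec comparison}
Let $\St_S$ be the localization of $\Alg_{\bPrpd_S}(\V)$ at the maps which are weak equivalences in each profile, and put $\Alg_S=\Alg_{\bPrpd_S}(\cV)$.
Composition with $\gamma$ gives functors
\[ U\colon\St_S\to\Alg_S \]
which commute with restriction $f^*$ along maps $f$ of color sets.
They assemble into a map $U\colon\St\to\Alg$ of cartesian fibrations over $\Set$.

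A map in $\St$ or $\Alg$ is a \emph{Dwyer--Kan equivalence} if it is fully faithful, meaning an equivalence in every profile including $o$, and is essentially surjective on underlying $\infty$-categories.
The functor $U$ preserves and reflects these maps.
We need the following facts.
\begin{itemize}[leftmargin=*]
\item The $\infty$-category $\St$ is the localization of the ordinary category of $\V$-enriched properads at the fiberwise weak equivalences \cite[Proposition 2.1.4]{Hin}.
Hence $\Prpd^\V_\st:=\St[\mathrm{DK}^{-1}]$ is the localization of that ordinary category at the Dwyer--Kan equivalences.
\item Let $\Seg$ be the $\infty$-category of algebraic $\cV$-enriched $\infty$-properads, that is, of fiberwise representable Segal presheaves.
Taking the space of colors is a cartesian fibration $\Seg\to\cS$ whose cartesian maps are the fully faithful ones.
Its restriction to $\Set$ is $\Alg$ \cite[Theorem 3.2.33, Corollary 7.1.22]{CH}.
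\item The $\infty$-category $\Prpd^\cV_\infty$ is the reflective subcategory of complete objects in $\Seg$.
The completion map $Q\to\widehat Q$ is fully faithful and essentially surjective, and completion induces $\Alg[\mathrm{DK}^{-1}]\simeq\Prpd^\cV_\infty$ \cite[Theorem 6.2.9, Corollary 7.1.24]{CH}.
\end{itemize}
Inverting the Dwyer--Kan equivalences gives the functor $U$ of the introduction.
We call $Q\in\Alg_S$ rectifiable if $\widehat Q$ is.

\begin{lemma}\label{lem colors}
An object $Q\in\Alg_S$ is rectifiable if and only if $Q\simeq UP$ in $\Alg_S$ for some $P\in\St_S$.
\end{lemma}
\begin{proof}
Suppose that $\widehat Q\simeq\widehat{UP'}$ with $P'\in\St_{S'}$.
Since $UP'\to\widehat Q$ is essentially surjective and $\widehat Q$ is complete, $S'$ meets every component of the space of colors of $\widehat Q$.
So the map from $S$ to this space factors, up to homotopy, through some $f\colon S\to S'$.
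Both $Q\to\widehat Q$ and $UP'\to\widehat Q$ are cartesian, whence $Q\simeq f^*UP'\simeq Uf^*P'$.
The converse is clear.
\end{proof}

\subsection{Free properads}
A \emph{collection} is a family $Y=(Y_c)$ of objects indexed by the profiles.
For an $S$-graph $\Gamma$ we put $Y_\Gamma=\bigotimes_vY_{c(v)}$, where $c(v)$ is the profile of the vertex $v$.
For a finite group $G$ and a cofibrant object $Z\in\V$, let
\[ q_{G,Z}\colon (Z^{\otimes G})_{hG}\to Z^{\otimes G}/G \]
be the map in $\cV$ from the homotopy orbits to the strict orbits, where $G$ permutes the factors by translation.

Let $Y$ be a collection of cofibrant objects.
Write $F^\st Y$ for the free strict properad on $Y$, and $FY\in\Alg_S$ for the free $\infty$-properad.
The inclusion of generators extends to a map $\theta\colon FY\to UF^\st Y$.

\begin{proposition}\label{prop free}
We have
\[ (FY)_c\simeq\coprod_\Gamma (Y_\Gamma)_{h\Aut\Gamma},\qquad (F^\st Y)_c\cong\coprod_\Gamma Y_\Gamma/\Aut\Gamma, \]
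where $\Gamma$ runs over the isomorphism classes of $S$-graphs of profile $c$.
The map $\theta$ takes each summand to the corresponding one, by a map of the form $q_{\Aut\Gamma,Z}$.
\end{proposition}
\begin{proof}
Both objects are colimits of $\Gamma\mapsto Y_\Gamma$ over the groupoid of operations of $\bPrpd_S$ with target $c$ and permutations of their inputs.
The first colimit is taken in $\cV$ \cite[\S3.1.3]{HA}, the second is taken in $\V$, and $\theta$ is the comparison between them.
Forgetting the numbering of the vertices identifies this groupoid with that of $S$-graphs of profile $c$.
By Lemma~\ref{lem rigid} there is an equivariant isomorphism $Y_\Gamma\cong Z^{\otimes\Aut\Gamma}$, where $Z$ is the tensor product of the $Y_{c(v)}$ over a set of orbit representatives.
\end{proof}

\section{The rectification theorem}\label{sec rect}

We first specify our bases in \S\ref{subsec suitable}.
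In \S\ref{subsec local} we show how to modify the closed operations of a properad while leaving the rest unchanged, and in \S\ref{subsec rect} we use this to prove Theorem~\ref{thm main}.

\subsection{Suitable bases}\label{subsec suitable}

\begin{definition}\label{def suitable}
We call $\V$ \emph{suitable} if its weak equivalences are closed under coproducts and, for every set $S$,
\begin{enumerate}[(a)]
\item $\bPrpd_S$ is admissible, meaning that its algebras in $\V$ have a model structure with weak equivalences and fibrations defined in each profile, and
\item the forgetful functor from $\St_S$ to collections in $\cV$ preserves realizations.
\end{enumerate}
\end{definition}

\begin{example}\label{ex suitable}
The category $\sSet$ of simplicial sets, the category $\sMod_k$ of simplicial modules over a commutative ring $k$, and simplicial presheaves on a site with the injective local model structure are all suitable.
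The condition on coproducts is clear, and all operads are admissible by \cite[Theorem 1.1, \S2]{PS}.

For (b), note that in each case the algebras in $\V$ are the simplicial objects in a category of algebras.
Their model structure is simplicial, because cotensors and fibrations are created in $\V$.
The homotopy colimit of a simplicial diagram is therefore the diagonal of a Reedy cofibrant replacement, both for algebras and in $\V$.
The diagonal preserves all levelwise weak equivalences in these three examples, so the replacement can be omitted.
The forgetful functor commutes with the diagonal, which proves (b).
\end{example}

For the rest of this section $\V$ is suitable, and $\cA_S$ stands for either $\St_S$ or $\Alg_S$.
In both cases $\cA_S$ is presentable, and its forgetful functor to collections is a conservative right adjoint preserving realizations.
For $\Alg_S$ this is shown in \cite[\S3.1.3, \S3.2.2, \S3.2.3]{HA}.
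Let $T$ be the resulting monad.
Each $A\in\cA_S$ is naturally the realization of its bar resolution, which in degree $n$ is free on $T^nA$.

It follows that $U\colon\St_S\to\Alg_S$ is accessible and preserves limits and realizations.
In particular it has a left adjoint $R$.
We have $RF\simeq F^\st$, and the unit $\eta\colon Q\to URQ$ is $\theta$ when $Q$ is free.

\subsection{Orbit-local objects}\label{subsec local}

\begin{definition}
An object $X\in\cV$ is \emph{orbit-local} if $\Map(-,X)$ inverts $q_{G,Z}$ for every finite group $G$ and every cofibrant $Z$.
A map in $\cV$ is a \emph{local equivalence} if $\Map(-,X)$ inverts it for every orbit-local $X$.
A map of collections, or a map in $\cA_S$, is a \emph{coarse equivalence} if it is a local equivalence at $o$ and an equivalence at every other profile.
\end{definition}

\begin{lemma}\label{lem localization}
The inclusion of the orbit-local objects into $\cV$ has a left adjoint $\Lambda$.
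\end{lemma}
\begin{proof}
By \cite[Proposition 2.3]{Dug} we can choose a regular cardinal $\kappa$ such that $\V$ is locally $\kappa$-presentable, weak equivalences are closed under $\kappa$-filtered colimits, and there is a natural trivial fibration $Z^{\mathrm{cof}}\to Z$ from a cofibrant replacement functor preserving $\kappa$-filtered colimits.
Then $Z\mapsto q_{G,Z^{\mathrm{cof}}}$ preserves $\kappa$-filtered colimits.
A cofibrant $Z$ is a retract of $Z^{\mathrm{cof}}$.
So locality can be tested on the set of maps $q_{G,Z^{\mathrm{cof}}}$ with $Z$ $\kappa$-compact, and \cite[Proposition 5.5.4.15]{HTT} applies.
\end{proof}

\begin{lemma}\label{lem closed}
Let $A\in\cA_S$.
\begin{enumerate}
\item If $A\to A'$ is a coarse equivalence and $A''\in\cA_S$ has $A''_o$ orbit-local, then $\Map(A',A'')\to\Map(A,A'')$ is an equivalence.
\item For every map $f\colon A_o\to X$ in $\cV$, there is a map $A\to f_*A$ in $\cA_S$ which is $f$ at $o$ and an equivalence away from $o$.
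\end{enumerate}
\end{lemma}
\begin{proof}
For a collection $Y$, let $Y^+$ be obtained by replacing $Y_o$ with the initial object.
A connected graph with a vertex of profile $o$ consists of that vertex alone.
Since $\gamma$ preserves coproducts, Proposition~\ref{prop free} shows for both monads that the natural maps
\begin{equation}\label{eq split}
(TY^+)_c\to(TY)_c\quad(c\neq o),\qquad Y_o\amalg(TY^+)_o\to(TY)_o
\end{equation}
are equivalences.
In particular, $T$ preserves coarse equivalences.
The bar resolution expresses $\Map(A,A'')$ as the limit of the spaces of maps of collections $T^nA\to A''$, and (1) follows.

For (2), call a span \emph{special} if one of its legs is an equivalence away from $o$.
By \eqref{eq split}, the monad $T$ preserves special spans and their pushouts.
We claim that the forgetful functor preserves the pushout of any special span in $\cA_S$.
Indeed, the bar resolution of such a span is in each degree free on a special span of collections.
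The claim therefore holds in each degree, and passes to the realization.

Now let $F_o(X)\in\cA_S$ be free on the object $X$ placed in profile $o$.
Then $F_o(X)_o\simeq X$, and $F_o(f)$ is an equivalence away from $o$.
The pushout of the special span $A\leftarrow F_o(A_o)\to F_o(X)$ is the required object $f_*A$.
\end{proof}

\subsection{Rectification}\label{subsec rect}

\begin{proposition}\label{prop unit}
The unit $\eta\colon Q\to URQ$ and the counit $RUP\to P$ are coarse equivalences for all $Q\in\Alg_S$ and $P\in\St_S$.
\end{proposition}
\begin{proof}
Suppose first that $Q$ is free.
By Proposition~\ref{prop free}, each component of $\eta$ is a coproduct of maps $q_{G,Z}$.
Away from $o$ the groups $G$ are trivial, by Lemma~\ref{lem rigid}.
So $\eta$ is a coarse equivalence.
The general case follows from the bar resolution, since $UR$ preserves realizations and coarse equivalences are closed under them.
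The claim for the counit follows from the triangle identity and the 2-of-3 property.
\end{proof}

\begin{proposition}\label{prop criterion}
An object $Q\in\Alg_S$ is rectifiable if and only if the map $\eta_o\colon Q_o\to(RQ)_o$ has a retraction in $\cV$.
\end{proposition}
\begin{proof}
If $Q$ is rectifiable, then $Q\simeq UP$ by Lemma~\ref{lem colors}, and the counit provides a retraction.
If $r$ is a retraction, then $Q\to URQ\to U(r_*RQ)$ is an equivalence in every profile, by Proposition~\ref{prop unit} and Lemma~\ref{lem closed}(2).
\end{proof}

We use the superscript `$\loc$' for full subcategories on the objects $A$ with $A_o$ orbit-local.
This condition is invariant under Dwyer--Kan equivalence.

\begin{theorem}\label{thm main}
If $\V$ is suitable, then $U$ restricts to an equivalence
\[ (\Prpd^\V_\st)^\loc\xrightarrow{\ \sim\ }(\Prpd^\cV_\infty)^\loc, \]
and to an equivalence $\St_S^\loc\simeq\Alg_S^\loc$ for each set $S$.
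In particular, an $\infty$-properad whose object of closed operations is orbit-local has a contractible space of rectifications.
\end{theorem}
\begin{proof}
We first fix $S$.
For $P,P'\in\St_S^\loc$, the map
\[ \Map(P,P')\to\Map(RUP,P')\simeq\Map(UP,UP') \]
is an equivalence by Proposition~\ref{prop unit} and Lemma~\ref{lem closed}(1).
If $Q_o$ is orbit-local, then its identity extends along the local equivalence $\eta_o$.
So $Q$ is in the image of $U$, by Proposition~\ref{prop criterion} and Lemma~\ref{lem colors}.
Thus $\St_S^\loc\simeq\Alg_S^\loc$.

Restriction of colors does not change the closed operations.
Hence $\St^\loc\to\Alg^\loc$ is a map of cartesian fibrations over $\Set$.
It is an equivalence because it is one on each fiber, and it identifies the two classes of Dwyer--Kan equivalences.
It remains to show, for $\cA=\St$ and for $\cA=\Alg$, that
\begin{equation}\label{eq ff}
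\cA^\loc[\mathrm{DK}^{-1}]\to\cA[\mathrm{DK}^{-1}]
\end{equation}
is fully faithful, since its essential image is clearly $\cA[\mathrm{DK}^{-1}]^\loc$.

For $A\in\cA_S$, apply Lemma~\ref{lem closed}(2) to $A_o\to\Lambda A_o$ to obtain a coarse equivalence $A\to\ell A$ with $\ell A\in\cA_S^\loc$.
For $A'\in\cA_{S'}$ we have
\[ \Map_\cA(A,A')\simeq\coprod_{f\colon S\to S'}\Map_{\cA_S}(A,f^*A'). \]
Lemma~\ref{lem closed}(1) therefore shows that the maps $A\to\ell A$ exhibit a left adjoint $\ell$ to the inclusion $\cA^\loc\subseteq\cA$.
This functor applies $\Lambda$ to the closed operations, and changes neither the other operations nor the underlying $\infty$-category.
So it preserves Dwyer--Kan equivalences.
The adjunction descends to the localizations with invertible counit, and \eqref{eq ff} is fully faithful.
\end{proof}

\begin{corollary}\label{cor all}
Let $\V$ be suitable.
If all of the maps $q_{G,Z}$ are equivalences, then $U\colon\Prpd^\V_\st\to\Prpd^\cV_\infty$ is an equivalence, as is each $\St_S\to\Alg_S$.
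Conversely, suppose that $\cV$ is pointed or is an $\infty$-topos, and that $\St_S\to\Alg_S$ is an equivalence for one nonempty set $S$.
Then all $q_{G,Z}$ are equivalences.
\end{corollary}
\begin{proof}
In the first case every object is orbit-local.
For the converse, let $Y$ be $Z$ in the profile of the vertices $u_g$ of $\Gamma_G$, be $\one$ in the profile of the vertices $w_g$, and be initial elsewhere.
Then $q_{G,Z}$ is a summand of the equivalence $\theta_o$.
A summand is a retract in the pointed case, and a base change in an $\infty$-topos.
\end{proof}

\section{Rectification over spaces and simplicial modules}\label{sec sharp}

In this section $\V$ is $\sSet$ or $\sMod_k$, and $\varphi\colon\cV\to\cS$ is the underlying space functor.
We identify the orbit-local objects, and show that no larger class of objects guarantees rectifiability.

\subsection{The characterization and its consequences}

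\begin{theorem}\label{thm sharp}
For $X\in\cV$, the following are equivalent.
\begin{enumerate}
\item The space $\varphi X$ is $BC_p$-null for every prime $p$.
\item The object $X$ is orbit-local.
\item Every $\cV$-enriched $\infty$-properad $Q$ with $Q_o\simeq X$ is rectifiable.
\end{enumerate}
\end{theorem}

The proof occupies \S\ref{subsec proof}.

\begin{corollary}\label{cor Miller}
Let $Q$ be an $\infty$-properad in spaces.
Suppose that each component of $Q_o$ either
\begin{itemize}
\item is equivalent to a finite-dimensional CW complex, or
\item has torsion-free fundamental group and rational higher homotopy groups.
\end{itemize}
Then $Q$ is equivalent to a simplicial properad, uniquely up to contractible choice.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm main} and~\ref{thm sharp}, it suffices to see that the space of pointed maps from $BC_p$ to each component is contractible.
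In the first case this is Miller's theorem \cite[Theorem A]{Mil}.
In the second, pointed maps lift uniquely to the universal cover, and $BC_p$ has no reduced cohomology with coefficients in a $\mathbb Q$-vector space.
\end{proof}

\begin{corollary}\label{cor modules}
A simplicial $k$-module $X$ satisfies the conditions of Theorem~\ref{thm sharp} if and only if $\pi_1X$ is a torsion-free abelian group and $\pi_iX$ is a $\mathbb Q$-vector space for $i\geq2$.
For $\V=\sMod_k$, the functor $U$ is an equivalence if $k$ is a $\mathbb Q$-algebra, and is not essentially surjective otherwise.
\end{corollary}
\begin{proof}
We have $\varphi X\simeq\prod_iK(\pi_iX,i)$.
This is $BC_p$-null exactly when $H^j(C_p;\pi_iX)=0$ for $1\leq j\leq i$.
These groups are the kernel of $p$ on $\pi_iX$ for odd $j$, and its cokernel for even $j$.
If $k$ is a $\mathbb Q$-algebra then every $X$ is orbit-local, and otherwise $K(k,2)$ is not.
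\end{proof}

\begin{remark}
The spaces $K(\mathbb Q,n)$ are orbit-local.
So Proposition~\ref{prop unit} gives a map from an arbitrary $\infty$-properad in spaces to a simplicial properad which is a rational homology isomorphism on closed operations and an equivalence on all others.
\end{remark}

\subsection{Towards the proof of Theorem~\ref{thm sharp}}\label{subsec proof}
The main work is to show that (3) implies (1).
For each prime $p$ and each $n\geq0$, we will construct an $\infty$-properad whose closed operations contain $S^n\times BC_p$ as a retract, in such a way that any map to a strict properad collapses the second factor.
The covering map below is modeled on the $p$th power map of the cyclic bar construction \cite{BHM}.
Until the proof of the theorem, the base is $\sSet$.

\begin{construction}\label{con systems}
Let $I$ be a set and let $S=\{x_i,y_i\}_{i\in I}$.
We call the profiles $(x_i;x_j)$ and $(y_i;y_j)$ \emph{unary}, the profiles $(\varnothing;x_i,y_j)$ \emph{cups}, and the profiles $(x_i,y_j;\varnothing)$ \emph{caps}.
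Let $u\colon\mathbf M\to\bPrpd_S$ be the suboperad whose colors are these profiles, and whose operations are the graphs with at most one vertex that is not unary.
An $\mathbf M$-algebra $E$ in sets will be called a \emph{system}.
It consists of two categories $C$ and $D$ with object set $I$, together with functors
\[ E^{\mathrm{cup}}\colon C\times D\to\Set,\qquad E^{\mathrm{cap}}\colon(C\times D)^\op\to\Set. \]

A closed $S$-graph whose vertices have profiles in $\mathbf M$ is a circle.
It has $m\geq1$ cups and $m$ caps, joined by $2m$ \emph{strands}.
Each strand runs from a cup through unary vertices to a cap, and its colors are either all of the form $x_i$ or all of the form $y_i$.
We orient the circle along the $x$-strands and against the $y$-strands.
Passing to the next cup then makes the set of cups into a $C_m$-torsor.

Let $\mathbf D_m$ be the category of these graphs with $m$ cups.
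A morphism $\Gamma'\to\Gamma$ is a presentation of $\Gamma'$ as the result of substituting operations of $\mathbf M$ into the vertices of $\Gamma$.
Such a morphism induces an isomorphism between the torsors of cups, and every color occurring in $\Gamma$ also occurs in $\Gamma'$.

Write $u_!\colon\Alg_{\mathbf M}(\cS)\to\Alg_S$ for the left adjoint to restriction.
The formula for operadic left Kan extensions \cite[\S3.1.3]{HA} gives a natural equivalence
\begin{equation}\label{eq Kan}
(u_!E)_o\simeq\coprod_{m\geq1}L_m(E),\qquad L_m(E)=\colim_{\Gamma\in\mathbf D_m}E_\Gamma.
\end{equation}
Each $L_m$ preserves realizations, being a colimit of finite products.
If $E$ is a system, then $L_m(E)$ is the classifying space of the category of elements $\mathbf D_m(E)$, whose objects are graphs with vertices labeled by $E$.

An object of $\mathbf D_1(E)$ has a connected $p$-fold covering, whose cups we index in cyclic order by $C_p$.
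Each morphism of $\mathbf D_1(E)$ lifts uniquely to a morphism of coverings that preserves these indices, and the lift commutes with deck transformations.
Regarding $C_p$ as a category with one object, we get a functor $\mathbf D_1(E)\times C_p\to\mathbf D_p(E)$.
It induces a map
\[ \kappa\colon L_1(E)\times BC_p\to L_p(E)\subseteq(u_!E)_o \]
which is natural in the system $E$.
\end{construction}

\begin{lemma}\label{lem collapse}
Let $E$ be a system, let $P\in\St_S$, and let $h\colon u_!E\to UP$ be a map in $\Alg_S$.
Then $h_o\kappa$ factors, up to homotopy, through the projection $L_1(E)\times BC_p\to L_1(E)$.
\end{lemma}
\begin{proof}
By adjunction it suffices to treat the unit $u_!E\to URu_!E$.
No operation of $\mathbf M$ is a closed graph, so the symmetric groups act freely on $\mathbf M$ by Lemma~\ref{lem rigid}.
Hence the free $\mathbf M$-algebra in $\cS$ on a collection of sets is discrete, and the bar resolution $E_\bullet$ of $E$ consists of systems.
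Each $Ru_!E_j$ is the free simplicial properad on a collection of sets, so it too is discrete.

Consider the map of simplicial spaces
\[ L_1(E_\bullet)\times BC_p\xrightarrow{\ \kappa\ }(u_!E_\bullet)_o\xrightarrow{\ \eta_o\ }(Ru_!E_\bullet)_o. \]
Its target is levelwise discrete, so it factors through the levelwise $\pi_0$ of its source.
Since $BC_p$ is connected, it factors through the projection to $L_1(E_\bullet)$.
All of the functors involved preserve realizations, and realizing gives the result.
\end{proof}

\begin{lemma}\label{lem retract}
For every prime $p$ and every $n\geq0$, there are a system $E$ and maps
\[ \iota\colon S^n\to L_1(E),\qquad \rho\colon(u_!E)_o\to S^n\times BC_p \]
such that $\rho\kappa(\iota\times\mathrm{id})$ is homotopic to the identity.
\end{lemma}
\begin{proof}
Choose a triangulation $K$ of the boundary of $[-1,1]^{n+1}$ by linear simplices of diameter less than $1/p$.
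Let $I$ be its poset of simplices, regarded as nonempty sets of vertices.
Let $J\supseteq I$ be the poset of all nonempty sets of vertices of diameter less than $1$, that is, the face poset of a Vietoris--Rips complex.
Every vertex has norm at least $1$, so the convex hull of an element of $J$ misses the origin.
Linear extension therefore gives a map $BJ\to\mathbb R^{n+1}\setminus\{0\}\simeq S^n$ whose restriction to $BI\cong K$ is an equivalence.

Define $E$ by taking $C=D=I$ and
\[
E^{\mathrm{cup}}(\sigma,\tau)=\begin{cases}\ast&\sigma\cap\tau\neq\varnothing\\ \varnothing&\text{otherwise,}\end{cases}
\qquad
E^{\mathrm{cap}}(\sigma,\tau)=\begin{cases}\ast&\sigma\cup\tau\in I\\ \varnothing&\text{otherwise.}\end{cases}
\]
The first condition persists when $\sigma$ and $\tau$ grow, and the second when they shrink, so this is a system.
For $\Gamma\in\mathbf D_m(E)$, let $\supp\Gamma$ be the union of all simplices which index a color of $\Gamma$.

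Let $\Gamma\in\mathbf D_p(E)$.
The simplices increase along each strand.
So those on the two strands entering the $t$th cap are faces of a single simplex $\beta_t$.
Consecutive caps receive the two strands of one cup, so $\beta_t\cap\beta_{t+1}\neq\varnothing$.
It follows that $\supp\Gamma\subseteq\beta_1\cup\dots\cup\beta_p$ has diameter less than $1$.
Sending $\Gamma$ to its support and its set of cups thus defines a functor
\[ \mathbf D_p(E)\to J^\op\times\{C_p\text{-torsors}\}. \]
We define $\rho$ on $L_p(E)$ to be the induced map $L_p(E)\to BJ\times BC_p\to S^n\times BC_p$, and take it to be constant on the other summands of \eqref{eq Kan}.
A covering has the same support as its base, and its deck transformations translate its cups.
Hence $\rho\kappa$ is the product of the identity of $BC_p$ with the map $L_1(E)\to BJ\to S^n$ induced by $\supp$.

It remains to find a homotopy section $\iota$ of this last map.
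To a chain $\sigma=(\sigma_0\leq\dots\leq\sigma_r)$ in $I$ we assign the graph $\Gamma_\sigma\in\mathbf D_1(E)$ whose strands have edges colored $x_{\sigma_0},\dots,x_{\sigma_r}$ and $y_{\sigma_0},\dots,y_{\sigma_r}$.
Given an order-preserving map $\alpha\colon[s]\to[r]$, cut both strands at the edges numbered $\alpha(0),\dots,\alpha(s)$.
This presents $\Gamma_\sigma$ as a substitution into $\Gamma_{\sigma\alpha}$, where a repeated value of $\alpha$ contributes a graph without vertices.
We obtain a functor $(\Delta_{/I})^\op\to\mathbf D_1(E)$ on the opposite of the category of simplices of the nerve of $I$.
Its composite with $\supp$ is $\sigma\mapsto\sigma_r$.
The last vertex functor $\Delta_{/I}\to I$ is a weak homotopy equivalence, so we may take $\iota$ to be $S^n\simeq BI\simeq B(\Delta_{/I})\to L_1(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm sharp}]
Assume (1).
By Lemma~\ref{lem groups}, the space $\varphi X$ is $BH$-null for every finite group $H$.
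Equivalently, $\Map(-,X)$ inverts the maps $BH\otimes\one\to\one$.
A cofibrant simplicial module is a retract of a cofibrant levelwise free one.
So for either base we need only consider $q_{G,Z}$ when each $Z_j$ is a coproduct of copies of the unit.
Then $Z_j^{\otimes G}$ is a coproduct of copies of the unit indexed by a $G$-set, and $q_{G,Z_j}$ is a coproduct of maps $BH\otimes\one\to\one$.
Strict orbits are formed levelwise and homotopy orbits commute with realizations, so $q_{G,Z}$ is the realization of the maps $q_{G,Z_j}$.
This proves (2).

Theorem~\ref{thm main} shows that (2) implies (3).

Assume (3), and let $g\colon S^n\times BC_p\to\varphi X$ be any map.
Take $E$, $\iota$ and $\rho$ from Lemma~\ref{lem retract}.
We claim that there are a simplicial properad $P$ and a map $h\colon u_!E\to UP$ with $h_o\simeq g\rho$.

If $\V=\sSet$, then $Q=(g\rho)_*u_!E$ has $Q_o\simeq X$.
It is of the form $UP$ by (3) and Lemma~\ref{lem colors}, which proves the claim.
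If $\V=\sMod_k$, then the free module functor $k[-]$ and the forgetful functor are lax symmetric monoidal and preserve all weak equivalences.
They therefore descend to $\cS$ and $\cV$, along with their unit, and they commute with $U$.
Put $Q=f_*k[u_!E]$, where $f$ is adjoint to $g\rho$.
There is a map $u_!E\to\varphi Q$ which is $g\rho$ at $o$.
As before, $Q$ comes from a strict properad in $\sMod_k$, and we let $P$ be its underlying simplicial properad.

Now $g\simeq h_o\kappa(\iota\times\mathrm{id})$, so Lemma~\ref{lem collapse} shows that $g$ factors up to homotopy through the projection to $S^n$.
Let $N=\Map(BC_p,\varphi X)$, let $j\colon\varphi X\to N$ be the inclusion of constant maps, and let $e\colon N\to\varphi X$ be evaluation at the base point, so that $ej=\mathrm{id}$.
We have shown that every map $\alpha\colon S^n\to N$ is freely homotopic to $je\alpha$.
The case $n=0$ shows that $j$ is a bijection on components.
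At a base point in the image of $j$, the map $\pi_n(e)$ is surjective.
An element of its kernel is freely null-homotopic, hence trivial.
So $e$ and $j$ are equivalences, which proves (1).
\end{proof}

\section{Non-rectification theorems}\label{sec non}

In \S\ref{subsec rotation} we give an obstruction to rectifiability that can be computed in examples.
In \S\ref{subsec noequiv} we rule out every possible equivalence between simplicial properads and $\infty$-properads.

\subsection{Rotation maps}\label{subsec rotation}
Let $Q\in\Alg_S$, and choose maps $a\colon\one\to Q_{(\varnothing;x,y)}$ and $b\colon\one\to Q_{(x,y;\varnothing)}$.
Let $Y$ be the collection which is $\one$ in these two profiles and initial elsewhere, so that $a$ and $b$ define a map $FY\to Q$.
Its restriction to the summand of Proposition~\ref{prop free} indexed by the crown $W_n$ is the \emph{rotation map}
\[ BC_n\otimes\one\to Q_o. \]

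\begin{proposition}\label{prop rotation}
Let $\V$ be suitable, or let $\V=\Ch_k$ be the category of unbounded chain complexes over any commutative ring with the projective model structure.
If $Q$ is rectifiable, then all of its rotation maps factor through $BC_n\otimes\one\to\one$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem colors}, we may assume that $Q=UP$.
We may also assume that $P$ is fibrant in each profile, using admissibility or the fact that all chain complexes are fibrant.
Then $a$ and $b$ are represented by maps in $\V$, so $FY\to UP$ factors through $\theta\colon FY\to UF^\st Y$.
The summand of $F^\st Y$ indexed by $W_n$ is $\one/C_n=\one$.
\end{proof}

\begin{theorem}\label{thm chain}
For $\V=\Ch_k$, the functor $U$ is essentially surjective if and only if $k$ is a $\mathbb Q$-algebra.
\end{theorem}
\begin{proof}
The `if' direction is \cite[Theorem 7.2.10]{CH}.
Conversely, suppose that $FY$ is rectifiable.
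Its rotation map $C_*(BC_p;k)\to(FY)_o$ is the inclusion of a direct summand, and it factors through $k$.
Hence $k/pk=H_1(C_p;k)=0$ for every prime $p$.
\end{proof}

Barkan and Steinebrunner \cite{BS} show that the bordism category $\Bord_d$ determines an $\infty$-properad in the present sense.
Its colors are the closed connected $(d-1)$-manifolds, its spaces of operations classify bundles of connected bordisms, and composition glues such bundles.
In particular $(\Bord_d)_o\simeq\coprod_MB\mathrm{Diff}(M)$, where $M$ runs over the closed connected $d$-manifolds.

\begin{theorem}\label{thm bord}
For every $d\geq1$, the $\infty$-properad $\Bord_d$ is not equivalent to a simplicial properad.
\end{theorem}
\begin{proof}
We regard $\Bord_d$ as an object of $\Alg_S$ by choosing a set $S$ of representatives for its colors.
Let $x=y$ be a closed connected $(d-1)$-manifold $N$.
Let $a$ and $b$ be the cylinder $[0,1]\times N$, with both ends outgoing and both ends incoming, respectively.
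Gluing these along $W_2$ gives $M=S^1\times N$.
The group $\Aut W_2=C_2$ permutes the four cylinders, and so acts on $M$ by a half-turn of the circle.
The rotation map thus classifies the bundle $EC_2\times_{C_2}M\to BC_2$.

The action is free, so the total space of this bundle is equivalent to the manifold $M/C_2$.
If the rotation map were null-homotopic, the total space would also be equivalent to $BC_2\times M$, which has homology in infinitely many degrees.
Now apply Proposition~\ref{prop rotation}.
\end{proof}

\subsection{Non-existence of an equivalence}\label{subsec noequiv}
From now on $\V=\sSet$.
Simplicial properads have a model structure whose weak equivalences are the Dwyer--Kan equivalences \cite[Main Theorem]{HRYsimp}.
Its fibrations are the maps which are Kan fibrations in each profile and isofibrations on homotopy categories.
By \S\ref{subsec comparison}, it presents $\Prpd_\st^{\sSet}$.

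\begin{theorem}\label{thm noequiv}
The $\infty$-categories $\Prpd_\st^{\sSet}$ and $\Prpd_\infty^\cS$ are not equivalent.
\end{theorem}

We will reduce to the case of a single color by using an undercategory, in the manner of flagged higher categories \cite{AF}.
Let $\cP$ be either of the two $\infty$-categories in the theorem, and let $\cA_*$ be the corresponding one-color version, $\St_*$ or $\Alg_*$.
Write $\edge$ for the properad with one color and no operation other than the identity.
It is initial in $\cA_*$.

\begin{lemma}\label{lem under}
For $A\in\cP$, the set $\pi_0\Map(\edge,A)$ is the set of equivalence classes of colors of $A$.
Moreover, $\cA_*$ is equivalent to the full subcategory of $\cP_{\edge/}$ on those $\edge\to A$ for which $\Map(\edge,A)$ is connected.
\end{lemma}
\begin{proof}
For $\infty$-properads, the cartesian fibration $\Seg\to\cS$ identifies $\Map(\edge,A)$ with the space of colors of $A$, and the first claim follows from completeness.
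The completion functor $\Alg_*\to\cP_{\edge/}$ has a right adjoint, which takes $A$ with a chosen color $x$ to the restriction $x^*A$.
The unit is an equivalence because completion maps are fully faithful.

For simplicial properads, the underlying simplicial category functor is right Quillen, and its left adjoint takes the terminal category to $\edge$.
This gives the first claim, and shows that $\edge$ is cofibrant.
So $\cP_{\edge/}$ is the localization of the ordinary category of simplicial properads with a chosen color, by the dual of \cite[Corollary 7.6.13]{Cis}.
The inclusion of one-color properads into this category has the right adjoint $(A,x)\mapsto x^*A$.
Both functors preserve weak equivalences, and the unit is an isomorphism.

In both cases, then, $\cA_*\to\cP_{\edge/}$ is fully faithful.
Its image consists of those $(A,x)$ for which the fully faithful map $x^*A\to A$ is essentially surjective, that is, for which every color is equivalent to $x$.
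\end{proof}

Recall that an object is \emph{subterminal} if its diagonal is an equivalence.
We count such objects up to equivalence.

\begin{lemma}\label{lem edge}
The object $\edge$ is the unique subterminal object of $\cP$ which admits a map to all but exactly two subterminal objects.
\end{lemma}
\begin{proof}
An object $A$ is subterminal if and only if any two of its colors are equivalent and each of its spaces of operations is empty or contractible.
For $\infty$-properads this holds because limits of complete Segal presheaves are formed objectwise.
For a fibrant simplicial properad, it is precisely the condition that $A\to A\times A$ be a Dwyer--Kan equivalence.
In particular, $\edge$ and the commutative operad are inequivalent subterminal objects.

There are two subterminal objects without colors: the initial object, and the object $Z$ with $Z_o=\ast$.
By Lemma~\ref{lem under}, the object $\edge$ maps to every subterminal object except these two.
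The initial object maps to all of them.
The object $Z$ does not map to the initial object, to $\edge$, or to the commutative operad, since none of these has a closed operation.

Finally, a subterminal object $A$ with a color maps to neither of the two without colors.
If it maps to all the others, then there are maps $\edge\to A\to\edge$, which are inverse equivalences because both objects are subterminal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm noequiv}]
An equivalence would preserve $\edge$ by Lemma~\ref{lem edge}, and so would induce $\St_*\simeq\Alg_*$ by Lemma~\ref{lem under}.
Call an object $A$ \emph{projective} if $\Map(A,-)$ preserves realizations.
We show that every projective object of $\St_*$ is $0$-truncated, and that this fails in $\Alg_*$.
In both $\infty$-categories an object is $0$-truncated exactly when its spaces of operations are, because the forgetful functors are conservative and preserve limits.

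By Example~\ref{ex suitable}, an object $P\in\St_*$ is the realization of its discrete properads of simplices $P_j$.
If $P$ is projective, its identity lifts along $P_0\to P$.
So $P$ is a retract of a $0$-truncated object, and is itself $0$-truncated.

On the other hand, let $FY\in\Alg_*$ be the free object from \S\ref{subsec rotation}, with $x=y$ the unique color.
It corepresents the functor $Q\mapsto Q_{(\varnothing;x,x)}\times Q_{(x,x;\varnothing)}$, which preserves realizations.
So $FY$ is projective.
It is not $0$-truncated, since $(FY)_o$ has a component $BC_2$.
\end{proof}

\appendix
\renewcommand{\thetheorem}{\thesection.\arabic{theorem}}

\section{Nullity with respect to finite groups}\label{app}
\setcounter{theorem}{0}

The reduction from finite groups to groups of prime order goes back to \cite{Mil}.
We include a proof of the form that we need.

\begin{lemma}\label{lem groups}
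If a space $X$ is $BC_p$-null for every prime $p$, then it is $BG$-null for every finite group $G$.
\end{lemma}
\begin{proof}
Call a map an \emph{$X$-equivalence} if $\Map(-,X)$ inverts it.
Such maps are closed under colimits.
A nontrivial $p$-group $G$ has a central subgroup $C_p$, and $BG\to B(G/C_p)$ is a colimit over $B(G/C_p)$ of copies of $BC_p\to\ast$.
By induction, the lemma holds for groups of prime power order.

For a general nontrivial $G$, choose a Sylow subgroup $G_p$ for each prime $p$ dividing $|G|$.
Let $E$ be the nerve of the indiscrete category on the $G$-set $\coprod_pG/G_p$.
The map
\[ BG\simeq E_{hG}\to E/G \]
is a realization of coproducts of maps $BH\to\ast$, where $H$ is the stabilizer of a simplex and hence has prime power order.
So it is an $X$-equivalence.
It also has connected fibers, as this property is closed under colimits of maps.
It remains to show that $E/G$ is contractible.

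Since $G_p$ fixes an object, $E$ is $G_p$-equivariantly contractible, and so $E/G_p$ is contractible.
The surjection $G\to\pi_1(E/G)$ therefore kills each $G_p$.
These subgroups generate $G$, so $E/G$ is simply connected.

The transfer $\mathbb Z[E/G]\to\mathbb Z[E/G_p]$ sends the orbit of a simplex $\sigma$ to the sum of the orbits of $g\sigma$, over the cosets $G_pg$.
Its composite with the projection back to $\mathbb Z[E/G]$ is multiplication by $[G:G_p]$.
So $H_i(E/G;\mathbb Z)$ is killed by each of these indices when $i>0$.
Their greatest common divisor is $1$.
Hence $E/G$ is acyclic, and therefore contractible.
\end{proof}

\end{document}
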